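\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\He}{\mathbb{H}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title[A short proof of Loomis-Whitney inequalities in $\He^n$]{A short proof of the Loomis-Whitney inequalities in Heisenberg groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the strong-type \emph{Loomis-Whitney inequality} of F\"assler and Pinamonti for the vertical projections $\pi_1,\ldots,\pi_{2n}$ of the Heisenberg group $\He^n$, in the form
\[
\int_{\He^n}\prod_{j=1}^{2n}f_j(\pi_j(p))\,dp\leq
\Big(\frac{\pi^2}{2}\Big)^{\frac{1}{2n+1}}\prod_{j=1}^{2n}\|f_j\|_{\frac{n(2n+1)}{n+1}}.
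\]
The only tools are H\"older's inequality, Tonelli's theorem, and changes of variables. In particular, we do not assume the $L^{3/2}$-$L^3$ bound for the planar Radon transform. That bound is the case $n=1$, and we obtain it, with its sharp constant, from one application of H\"older's inequality. The argument also applies to more general families of projections.
\end{abstract}

\maketitle

\section{Introduction}

A set in $\R^d$ with small shadows on all coordinate hyperplanes has small volume. More precisely, Loomis and Whitney \cite{LW} showed that
\begin{equation}\label{eq:LW}
|K|\leq\prod_{j=1}^d|\tilde\pi_j(K)|^{\frac{1}{d-1}},\qquad K\subset\R^d,
\end{equation}
where $\tilde\pi_j$ forgets the $j$-th coordinate and $|\cdot|$ is Lebesgue outer measure in the appropriate dimension. One proves \eqref{eq:LW}, and its version for functions, by applying H\"older's inequality in one variable at a time.

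F\"assler and Pinamonti \cite{FP} established a counterpart of \eqref{eq:LW} in every Heisenberg group, starting from a theorem of Oberlin and Stein \cite{OS} on the Radon transform. The purpose of this note is to prove their result from scratch, with the same elementary tools that suffice for \eqref{eq:LW}.

\subsection{Heisenberg groups}
We realize $\He^n$ as $\R^{2n}\times\R$ with the product
\[
(x,t)\cdot(x',t')=\Big(x+x',\,t+t'+\tfrac12\sum_{j=1}^n(x_jx'_{n+j}-x_{n+j}x'_j)\Big)
\]
and with Lebesgue measure. Let $\hat x_j\in\R^{2n-1}$ be $x$ without its $j$-th coordinate. Each left coset of the $x_j$-axis meets the hyperplane $\{x_j=0\}\cong\R^{2n}$ once. Moving along these cosets defines the \emph{vertical projections} $\R^{2n+1}\to\R^{2n}$,
\begin{equation}\label{eq:proj}
\pi_j(x,t)=(\hat x_j,\,t+\tfrac12x_jx_{n+j}),\qquad
\pi_{n+j}(x,t)=(\hat x_{n+j},\,t-\tfrac12x_jx_{n+j}),
\end{equation}
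for $j=1,\ldots,n$. The group enters the proofs only through these formulae.

For fixed $x_j$, the map $(\hat x_j,t)\mapsto\pi_j(x,t)$ preserves Lebesgue measure, so preimages of null sets under $\pi_j$ are null. We may therefore replace Lebesgue measurable functions by Borel representatives, and we always do so. We use the convention $0\cdot\infty=0$, and we write
\[
\kappa:=\pi^2/2\qquad\text{and}\qquad N:=2n+1.
\]

\subsection{Loomis-Whitney inequalities in $\He^n$ and their proofs}
The following two statements are \cite[Theorems 1.5 and 1.8]{FP}, where the constants are left implicit.

\begin{thm}[Loomis-Whitney inequality in $\He^n$]\label{t:sets}
For every $n\geq1$ and every set $K\subset\He^n$,
\[
|K|\leq\kappa^{1/N}\prod_{j=1}^{2n}|\pi_j(K)|^{\frac{n+1}{n(2n+1)}}.
\]
\end{thm}

\begin{thm}\label{t:main}
For every $n\geq1$ and all measurable $f_1,\ldots,f_{2n}\colon\R^{2n}\to[0,\infty]$,
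\begin{equation}\label{eq:main}
\int_{\R^{2n+1}}\prod_{j=1}^{2n}f_j(\pi_j(p))\,dp\leq\kappa^{1/N}\prod_{j=1}^{2n}\|f_j\|_{\frac{n(2n+1)}{n+1}}.
\end{equation}
\end{thm}

To deduce Theorem \ref{t:sets}, choose Borel sets $K_j\supset\pi_j(K)$ with $|K_j|=|\pi_j(K)|$ and take $f_j=\chi_{K_j}$. The integrand in \eqref{eq:main} then equals $1$ on $K$. In turn, Theorem \ref{t:sets} implies Gagliardo-Nirenberg-Sobolev and isoperimetric inequalities in $\He^n$, see \cite[Section 4]{FP}.

The proof of Theorem \ref{t:main} in \cite{FP} has three stages. The case $n=1$ is derived from the $L^{3/2}$-$L^3$ bound for the planar Radon transform, which was proven in \cite{OS} by Fourier analysis and complex interpolation. An induction on $n$ then yields $n$ asymmetric inequalities, and these are combined by multilinear interpolation. Zhang \cite{Zhang} found a second way to pass from $\He^1$ to $\He^n$. It uses the duality between Brascamp-Lieb inequalities and subadditivity of entropy, together with a nonlinear Loomis-Whitney inequality for $2n+1$ projections. Mao and Zhang \cite{MZ} extended this method to further groups. Both papers take the case $n=1$ as an input, and express their constants through the norm of the Radon transform. For other families of projections in $\He^n$, see \cite{HS,Huang}.

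The case $n=1$ has several other proofs, for instance by multilinear estimates \cite{Christ84} and by the method of refinements \cite{CDSS}. The version for sets also follows by polynomial partitioning \cite{FOP}. The sharp constant was found by Christ \cite{Christ14} and Drouot \cite{Drouot}, using rearrangements.

We use none of these results. For $n=1$, we cut a line at a point and consider the product of the masses on the two sides. With this product as a weight in H\"older's inequality, both resulting integrals can be evaluated. The two evaluations have classical origins, described in Remark \ref{r:credit1}, but we are not aware of an earlier proof that combines them in this way. For $n>1$, we apply H\"older's inequality directly on three-dimensional slices, which removes the induction over Heisenberg groups. A pointwise identity takes the place of interpolation. The constant in \eqref{eq:main} is sharp for $n=1$; we make no such claim for $n>1$.

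\medskip

\textbf{Structure of the paper.} Section \ref{s:H1} treats $n=1$, and Section \ref{s:Hn} completes the proof of Theorem \ref{t:main}. Section \ref{s:gen}, which is not needed for that proof, records what the same argument gives for the generalized projections of \cite[Section 5]{FP}.

\section{The inequality in the first Heisenberg group}\label{s:H1}

Here we write points of $\He^1$ as $(x,y,t)$. With $u=f_1^{3/2}$ and $v=f_2^{3/2}$, the case $n=1$ of Theorem \ref{t:main} reads as follows.

\begin{thm}\label{t:H1}
If $u$ and $v$ are nonnegative integrable functions on $\R^2$, then
\begin{equation}\label{eq:H1}
I:=\int_{\R^3}u(y,t+\tfrac{xy}{2})^{\frac23}\,v(x,t-\tfrac{xy}{2})^{\frac23}\,d(x,y,t)
\leq\big(\kappa\,\|u\|_1^2\,\|v\|_1^2\big)^{\frac13}.
\end{equation}
\end{thm}

\begin{proof}
By monotone convergence, we may assume that $u$ is bounded and has bounded support. Define functions of $(x,y,t)$ by
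\[
U:=u(y,t+xy),\qquad A:=\int_{-\infty}^yu(r,t+xr)\,dr,\qquad B:=\int_y^\infty u(s,t+xs)\,ds.
\]

First, let $m(r):=\int_\R u(r,\tau)\,d\tau$. For $r<s$, the linear map $(x,t)\mapsto(t+xr,t+xs)$ multiplies areas by $s-r$. Hence, by Tonelli's theorem,
\begin{equation}\label{eq:first}
\begin{aligned}
\int_{\R^3}AB
&=\iiint_{r<y<s}\Big[\int_{\R^2}u(r,t+xr)\,u(s,t+xs)\,d(x,t)\Big]\,dy\,dr\,ds\\
&=\iiint_{r<y<s}\frac{m(r)m(s)}{s-r}\,dy\,dr\,ds
=\iint_{r<s}m(r)m(s)\,dr\,ds=\tfrac12\|u\|_1^2.
\end{aligned}
\end{equation}

Second, fix $(x,t)$. The sum $M:=A+B$ is finite and independent of $y$. The function $y\mapsto A$ is the continuous distribution function of the measure $U\,dy$, so it pushes this measure forward to Lebesgue measure on $[0,M]$. If $M>0$, the substitution $a=A$ therefore gives
\begin{equation}\label{eq:second}
\int_{\{y\,:\,U>0\}}\frac{U}{\sqrt{AB}}\,dy=\int_0^M\frac{da}{\sqrt{a(M-a)}}=\pi.
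\end{equation}
If $M=0$, the left-hand side is an integral over a null set. In either case, $AB>0$ almost everywhere on $\{U>0\}$.

Now replace $t$ by $t+\frac{xy}{2}$ in $I$, and write $v=v(x,t)$. H\"older's inequality, \eqref{eq:second} and \eqref{eq:first} yield
\[
I=\int_{\{U>0\}}(Uv)^{\frac23}
\leq\Big(\int_{\{U>0\}}\frac{Uv}{\sqrt{AB}}\Big)^{\frac23}\Big(\int_{\R^3}AB\Big)^{\frac13}
\leq\big(\pi\|v\|_1\big)^{\frac23}\big(\tfrac12\|u\|_1^2\big)^{\frac13}.\qedhere
\]
\end{proof}

\begin{remark}
The extremizers of \cite{Christ14,Drouot} show that $\kappa$ cannot be lowered. Let $u(\zeta)=v(\zeta)=(1+|\zeta|^2)^{-3/2}$, so that $\|u\|_1=\|v\|_1=2\pi$. Since
\[
\int_\R\frac{dy}{1+y^2+(t+xy)^2}=\frac{\pi}{\sqrt{1+x^2+t^2}},
\]
both sides of \eqref{eq:H1} equal $2\pi^2$.
\end{remark}

\begin{remark}\label{r:credit1}
Identity \eqref{eq:first} is a form of the Blaschke-Petkantschin formula, which parametrizes a line by two of its points. For the indicator function of a convex set, it is Crofton's formula for the cubes of chord lengths. This change of variables was applied to $X$-ray and $k$-plane transforms by Drury \cite{Drury} and Christ \cite{Christ84}; see also \cite{DPP}. On a single line, H\"older's inequality and \eqref{eq:second}, together with the usual formula for Gini's mean difference in terms of the distribution function, amount to
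\[
\Big(\int_\R\varphi^{2/3}\Big)^3\leq\kappa\iint_{\R^2}\varphi(r)\varphi(s)\,|r-s|\,dr\,ds,\qquad\varphi\geq0.
\]
This is a one-dimensional case of the reversed Hardy-Littlewood-Sobolev inequality of Dou and Zhu \cite{DZ} and Beckner \cite{Beckner}.
\end{remark}

\section{The inequality in higher-dimensional Heisenberg groups}\label{s:Hn}

As in \cite{FP}, we go through $n$ asymmetric inequalities, one for each pair of variables $(x_k,x_{n+k})$. The next statement is a normalized form of \cite[Theorem 3.1]{FP}, with an explicit constant.

\begin{thm}\label{t:vertex}
Let $g_1,\ldots,g_{2n}$ be probability densities on $\R^{2n}$, and put
\[
G_j:=g_j\circ\pi_j,\qquad P_k:=\Big(G_k\,G_{n+k}\prod_{j=1}^{2n}G_j\Big)^{1/N}.
\]
Then $\int_{\R^{2n+1}}P_k\leq\kappa^{1/N}$ for $k=1,\ldots,n$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{t:main} using Theorem \ref{t:vertex}]
Let $q:=nN/(n+1)$. If some $\|f_j\|_q$ vanishes, then so does the left-hand side of \eqref{eq:main}. Otherwise we may assume that all these norms are finite, and then, by homogeneity, that they equal $1$. Take $g_j:=f_j^q$. Then
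\[
\prod_{j=1}^{2n}f_j\circ\pi_j=\prod_{j=1}^{2n}G_j^{\frac{n+1}{nN}}=\prod_{k=1}^nP_k^{1/n}.
\]
By H\"older's inequality, the integral of this function is at most $\prod_{k=1}^n(\int P_k)^{1/n}\leq\kappa^{1/N}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:vertex}]
For $n=1$ this is Theorem \ref{t:H1}, so let $n>1$. Fix $k$, set $J:=\{1,\ldots,2n\}\setminus\{k,n+k\}$, and split the variables into
\[
w:=(x_k,x_{n+k},t)\in\R^3\qquad\text{and}\qquad z:=(x_i)_{i\in J}\in\R^{2n-2}.
\]
Let $m_j$ be the marginal of $g_j(\hat x_j,t)$ obtained by integrating out those of its variables that belong to $w$. Thus $m_k$ and $m_{n+k}$ are probability densities in $z$. For $j\in J$, the function $m_j$ is a probability density in the variables $x_i$, $i\in J\setminus\{j\}$.

For almost every fixed $z$, we have
\begin{equation}\label{eq:slice}
\int_{\R^3}(G_kG_{n+k})^{\frac23}\,dw\leq\big(\kappa\,m_k^2\,m_{n+k}^2\big)^{\frac13}
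\qquad\text{and}\qquad
\int_{\R^3}G_j\,dw=m_j,\quad j\in J.
\end{equation}
The inequality is Theorem \ref{t:H1}, applied to $g_k$ and $g_{n+k}$ with $z$ frozen. The identity follows from \eqref{eq:proj} by a translation in $t$. Since $3+(2n-2)=N$, H\"older's inequality gives
\begin{equation}\label{eq:marginals}
\int_{\R^3}P_k\,dw
=\int_{\R^3}\Big[(G_kG_{n+k})^{\frac23}\Big]^{\frac3N}\prod_{j\in J}G_j^{\frac1N}\,dw
\leq\kappa^{\frac1N}\Big(m_k^2\,m_{n+k}^2\prod_{j\in J}m_j\Big)^{\frac1N}.
\end{equation}

It remains to integrate in $z$. Count $m_k$ and $m_{n+k}$ twice each in the last product. Then every $x_i$, $i\in J$, is a variable of exactly $4+(2n-3)=N$ factors. By H\"older's inequality with $N$ equal exponents, the $x_i$-integral of the right-hand side of \eqref{eq:marginals} is at most the same expression with these $N$ factors replaced by their $x_i$-integrals. We do this for each $i\in J$ in turn. At the end, every factor has been replaced by its total integral, which is $1$. Hence $\int P_k\leq\kappa^{1/N}$.
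\end{proof}

This completes the proof of Theorems \ref{t:sets} and \ref{t:main}.

\begin{remark}
The integration in $z$ is the standard proof of \eqref{eq:LW} and of Finner's inequality \cite{Finner}. Freezing $z$ corresponds to the conditioning in the entropy arguments of \cite{Zhang,MZ}. For sets, it was already observed in \cite[Section 3]{FP} that one can avoid interpolation by multiplying the $n$ asymmetric inequalities. We multiplied the integrands instead, which is a familiar device for positive multilinear forms.
\end{remark}

\section{Generalized Loomis-Whitney inequalities with weights}\label{s:gen}

In \cite[Section 5]{FP}, the projections \eqref{eq:proj} are replaced by
\[
\rho_j(x,t):=(\hat x_j,\,t+h_j(x)),\qquad h_j\in C^1(\R^{2n}),\quad j=1,\ldots,2n,
\]
under the assumption that certain planar operators are bounded from $L^{3/2}$ to $L^3$ with a uniform constant $C$. That assumption supplies the inequality in \eqref{eq:slice} for $G_j=g_j\circ\rho_j$, with $C^3$ in place of $\kappa$. The identity in \eqref{eq:slice} holds for arbitrary $h_j$, as one sees by integrating in $t$ first. So Section \ref{s:Hn} also proves \eqref{eq:main} for such maps, with the constant $C^{3/N}$.

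The argument of Section \ref{s:H1} provides the planar bound itself under a curvature condition.

\begin{thm}\label{t:gen}
Suppose that, for $k=1,\ldots,n$, the derivative
\[
\omega_k:=\partial_{x_{n+k}}\partial_{x_k}(h_k-h_{n+k})
\]
exists, is continuous, and has no zeros in $\R^{2n}$. Then, for all measurable $f_1,\ldots,f_{2n}\colon\R^{2n}\to[0,\infty]$,
\[
\int_{\R^{2n+1}}\prod_{j=1}^{2n}f_j(\rho_j(x,t))\prod_{k=1}^n|\omega_k(x)|^{\frac{1}{nN}}\,d(x,t)
\leq\kappa^{1/N}\prod_{j=1}^{2n}\|f_j\|_{\frac{n(2n+1)}{n+1}}.
\]
\end{thm}

\begin{proof}
Let first $n=1$, and write $H:=h_1-h_2$ and $\omega:=\omega_1$. Define $U$, $A$, $B$ and $m$ as in the proof of Theorem \ref{t:H1}, with $H(x,y)$, $H(x,r)$, $H(x,s)$ in place of $xy$, $xr$, $xs$. Formula \eqref{eq:second} is unaffected. Since $\omega$ has constant sign, for $r<s$ the $C^1$ map
\[
(x,t)\mapsto(t+H(x,r),\,t+H(x,s))
\]
has absolute Jacobian $|\partial_xH(x,s)-\partial_xH(x,r)|=\int_r^s|\omega(x,y)|\,dy>0$. It is injective, because the difference of its components is a strictly monotone function of $x$. Thus \eqref{eq:first} becomes
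\begin{align*}
\int_{\R^3}AB\,|\omega|
&=\iint_{r<s}\int_{\R^2}U(x,r,t)\,U(x,s,t)\Big[\int_r^s|\omega(x,y)|\,dy\Big]\,d(x,t)\,dr\,ds\\
&\leq\iint_{r<s}m(r)m(s)\,dr\,ds=\tfrac12\|u\|_1^2.
\end{align*}
Replacing $t$ by $t-h_2(x,y)$ and applying H\"older's inequality as before, we obtain
\[
\int_{\R^3}(u\circ\rho_1)^{\frac23}(v\circ\rho_2)^{\frac23}|\omega|^{\frac13}\leq\big(\kappa\,\|u\|_1^2\,\|v\|_1^2\big)^{\frac13}.
\]
For $n>1$, this gives \eqref{eq:slice} for $G_j=g_j\circ\rho_j$, with the extra factor $|\omega_k|^{1/3}$ in the first integrand. Both proofs in Section \ref{s:Hn} then apply with $|\omega_k|^{1/N}P_k$ in place of $P_k$.
\end{proof}

In the examples of \cite[Section 5]{FP}, every $\omega_k$ is a nonzero constant. Theorem \ref{t:gen} therefore covers them without the bound for convolution with a parabola that is used there. For $n=1$, curvature-weighted estimates of this kind have been studied extensively; see \cite{Gressman} and the references therein.

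\end{document}
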